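\documentclass[reprint,amsmath,amssymb,aps,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Prb}{Pr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\Pmax}{P_{\max}}

\begin{document}

\title{From Dissipation to Stable Adhesion: The Exact Limit on Multivalent Bond Stabilization with Hidden States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle held to a membrane by one receptor--ligand bond either grows a cluster of \(m\) bonds or detaches. If the bond number is Markovian, the success probability is the birth--death value \(p_1=1/\sum_{n=0}^{m-1}w_n\), where \(w_n\) is a product of dissociation-to-association ratios. This paper removes the Markov assumption. The bond number may be coupled to any finite set of hidden states, which may relax slowly and may be driven out of equilibrium. For arbitrary steady-state rates and every threshold, the set of attainable success probabilities is determined exactly. If at most \(\Ent\) units of entropy are produced per attempt, the set is the interval \((0,\Pmax]\), where \(\Pmax=v\coth\Theta\), \(\Theta=\sum_n\artanh(vw_n)\), and \(v\) is fixed by \(4v\Theta=\Ent\). The birth--death formula is the value of \(\Pmax\) at \(\Ent=0\). The maximum is reached by a network of \(2m\) states whose bond-number record is time symmetric. It follows that each stabilization in excess of the birth--death prediction costs at least \(12\,k_{\mathrm B}\) of entropy, and the constant is optimal. The proof rests on a star--mesh inequality for nonreversible networks. The same method gives a sharp upper bound on the capacity of any finite Markov chain in terms of its symmetrized capacity and its entropy production, which covers simultaneous multi-bond events. The bound on the success probability is also proved for a continuously diffusing particle--membrane gap.
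\end{abstract}

\maketitle

\section{Introduction}

Viruses and ligand-coated nanoparticles are usually internalized only after several receptor--ligand bonds have formed \cite{Doherty2009}. The first bond therefore opens a competition between growth of the cluster and complete detachment. One-step master equations are the standard description of such clusters \cite{Erdmann2004}. Wu \cite{Wu2026} recently applied this description to the post-capture stage of endocytosis. With association rates \(\lambda_n\) and dissociation rates \(\mu_n\), the probability of reaching \(m\) bonds from one bond before detachment is
\begin{equation}\label{eq:p1}
p_1=\Biggl[\sum_{n=0}^{m-1}w_n\Biggr]^{-1},
\qquad
w_n=\prod_{j=1}^{n}\frac{\mu_j}{\lambda_j},
\end{equation}
with \(w_0=1\). Ref.~\cite{Wu2026} assumes that all other coordinates relax quickly compared with the bond number. It writes down a coupled gap--bond generator for the opposite case, but does not solve it or bound its solution.

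At a living membrane, fast relaxation is not guaranteed. The gap, the particle orientation, and the receptor conformation can all remember earlier binding events, and the cortex can drive these coordinates. The rates \(\lambda_n\) and \(\mu_n\) remain measurable, as numbers of transitions per unit time spent at \(n\) bonds. They no longer determine the true success probability \(P\). The question addressed here is which values of \(P\) are compatible with the measured rates, and at what thermodynamic cost.

Several lines of work give partial answers. Comparing observed and predicted splitting probabilities is an established test of a reaction coordinate \cite{Chodera2011}. Under detailed balance, projection onto a coordinate can only overestimate a transition rate \cite{Zhang2016,Zhang2024}, which here means \(P\le p_1\). Without detailed balance, the capacity of a chain is at least that of its symmetrization \cite{Doyle2011,Gaudilliere2014}, and an upper bound is available under a sector condition \cite{Gaudilliere2014}. Other bounds limit the speed-up of a driven process relative to an unperturbed one \cite{Kuznets2021,Santolin2026}. They require a reference dynamics that a steady-state record does not provide. Dissipation bounds based on a mean current \cite{Barato2015} or on the time asymmetry of a record \cite{Martinez2019,Fiusa2026} vanish when the record is time symmetric.

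The closest earlier work is that of Skinner and Dunkel \cite{Skinner2021}. They minimized entropy production over all hidden networks that reproduce the statistics of two successive transitions; see also Ref.~\cite{Ehrich2021}. They reduced this problem to a finite numerical optimization and solved it analytically for symmetric examples, including a four-state ring. In the present language, their setting contains the threshold \(m=2\), and the ring is the optimal network for \(m=2\) and \(\lambda_1=\mu_1\). For \(m\ge3\), successful attempts contain arbitrarily long strings of transitions, and two-step statistics do not determine \(P\).

This paper solves the problem in closed form for all thresholds and all rates. Let \(\Ent\) be the entropy produced per attempt, in units of \(k_{\mathrm B}\). Then
\begin{equation}\label{eq:intro}
\begin{aligned}
P&\le v\coth\Biggl[\sum_{n=0}^{m-1}\artanh(vw_n)\Biggr],\\
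\text{where}\quad
\Ent&=4v\sum_{n=0}^{m-1}\artanh(vw_n),
\end{aligned}
\end{equation}
and every positive value up to the bound is attainable within the budget \(\Ent\). Equation~\eqref{eq:p1} is the limit \(v\to0\). No assumption is made on the number of hidden states, their connectivity, or their time scales.

Section~\ref{sec:model} introduces the network. Sections~\ref{sec:elimination} and \ref{sec:cost} construct a cost that cannot increase when a hidden state is removed. Section~\ref{sec:hitting} uses it to prove Eq.~\eqref{eq:intro} and its optimality. Section~\ref{sec:multi} treats arbitrary jumps, and Sec.~\ref{sec:spatial} treats a continuous gap. Section~\ref{sec:discussion} discusses inference and the limits of the theory.

\section{The hidden-state stabilization network}\label{sec:model}

\begin{definition}[Stabilization network]\label{def:network}
Fix \(m\ge2\). A stabilization network is an irreducible continuous-time Markov chain on a finite set \(\Omega\), partitioned into nonempty levels \(\Omega_0,\dots,\Omega_m\). Jumps occur within a level or between adjacent levels. The level \(\Omega_n\) contains the configurations with \(n\) bonds, and \(\Omega_m\) contains those with at least \(m\).
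\end{definition}

Write \(k(z,z')\) for the jump rates, \(\pi\) for the stationary law, and \(F(z,z')=\pi(z)k(z,z')\) for the stationary fluxes. Let \(J_n\) be the total flux from \(\Omega_n\) to \(\Omega_{n+1}\). By stationarity, it equals the total flux in the opposite direction. An observer who counts bonds measures the apparent rates
\begin{equation}\label{eq:rates}
\lambda_n=\frac{J_n}{\pi(\Omega_n)},
\qquad
\mu_n=\frac{J_{n-1}}{\pi(\Omega_n)}.
\end{equation}
Throughout, \(w_n\) and \(p_1\) are computed from these rates by Eq.~\eqref{eq:p1}. In particular, \(w_n=J_0/J_n\).

Let \(T_n\) be the hitting time of \(\Omega_n\), and let \(h(z)=\Prb_z(T_m<T_0)\). Attempts begin at frequency \(J_0\). The frequency of successful attempts and the success probability are
\begin{equation}\label{eq:CP}
C=\sum_{z\in\Omega_0}\sum_{z'}F(z,z')h(z'),
\qquad
P=\frac{C}{J_0}.
\end{equation}
The quantity \(C\) is the capacity between \(\Omega_0\) and \(\Omega_m\). If each level is a single state, then \(P=p_1\) and the model of Ref.~\cite{Wu2026} is recovered.

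\begin{assumption}\label{ass:rev}
A rate \(k(z,z')\) is positive if and only if \(k(z',z)\) is positive.
\end{assumption}

The entropy production rate \cite{Schnakenberg1976} is the sum over edges
\begin{equation}\label{eq:sigma}
\sigma=\sum_{\{z,z'\}}\bigl[F(z,z')-F(z',z)\bigr]\ln\frac{F(z,z')}{F(z',z)},
\end{equation}
and the entropy per attempt is \(\sigma/J_0\). Assumption~\ref{ass:rev} says only that \(\sigma\) is finite. Detailed balance corresponds to \(\sigma=0\).

\section{State elimination}\label{sec:elimination}

Merge \(\Omega_0\) into one terminal vertex \(0\), and merge \(\Omega_m\) into one terminal vertex \(m\). Discard the edges inside these two sets, and keep parallel edges distinct. The result is a connected multigraph in which each edge carries two positive opposite fluxes \(a\) and \(b\), and inflow equals outflow at every vertex. We call such an object a \emph{flux network}, and we parametrize its edges by
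\begin{equation}\label{eq:gx}
a=ge^{x},\qquad b=ge^{-x}.
\end{equation}
An edge produces entropy at the rate \(2x(a-b)\ge0\). The total over all edges is at most \(\sigma\).

For a vertex \(z\), let \((\mathcal Fh)(z)\) be the sum over incident edges of the outgoing flux times the increment of \(h\). The function \(h\) is the unique solution of \(\mathcal Fh=0\) at nonterminal vertices with \(h(0)=0\) and \(h(m)=1\). Moreover, \(C=(\mathcal Fh)(0)\).

\begin{definition}[Elimination]\label{def:elim}
Let \(z\) be a nonterminal vertex. Its incident edges, called legs, lead to vertices \(z_i\) that need not be distinct. Let \(a_i=g_ie^{x_i}\) be the flux into \(z\) along leg \(i\), let \(b_i=g_ie^{-x_i}\) be the flux out, and set \(W=\sum_ia_i=\sum_ib_i\). Delete \(z\) and its legs. For each pair \(i<j\) with \(z_i\ne z_j\), add an edge with flux \(a_ib_j/W\) from \(z_i\) to \(z_j\) and flux \(a_jb_i/W\) in reverse.
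\end{definition}

The new edge has parameters \(g_ig_j/W\) and \(x_i-x_j\). This is the usual star--mesh, or decimation, step; see Ref.~\cite{Puglisi2010} for its effect on entropy production. Here parallel edges are never merged.

\begin{proposition}[Effect of one elimination]\label{prop:elim}
Elimination produces a flux network with the same \(C\) and no larger entropy production. Furthermore, let \(\eta_i\) and \(r_i\) be arbitrary real numbers attached to the legs, and define
\begin{equation}\label{eq:R}
R_{ij}=(\eta_i^2+\eta_j^2)\cosh y-2\eta_i\eta_j+(r_i-r_j)\sinh y,
\end{equation}
with \(y=x_i-x_j\). Then
\begin{equation}\label{eq:sum}
\sum_{i<j}\frac{2g_ig_j}{W}R_{ij}
\le\sum_i2g_i\bigl(\eta_i^2\cosh x_i+r_i\sinh x_i\bigr).
\end{equation}
\end{proposition}

\begin{proof}
First retain the flux \(a_ib_j/W\) for every ordered pair, including loops. Its sum over \(j\) is \(a_i\), and its sum over \(i\) is \(b_j\). Inflows and outflows at the remaining vertices are therefore unchanged. A loop adds the same amount to both, so deleting loops preserves balance. Connectivity is preserved because the neighbors of \(z\) become pairwise adjacent.

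Since \(h(z)=\sum_jb_jh(z_j)/W\),
\[
a_i\bigl[h(z)-h(z_i)\bigr]=\sum_j\frac{a_ib_j}{W}\bigl[h(z_j)-h(z_i)\bigr].
\]
Thus \(\mathcal Fh\) is unchanged at each remaining vertex, and so are \(h\) and \(C\). The pairs \(i<j\) produce entropy at the total rate
\[
\sum_{i<j}2(x_i-x_j)\frac{a_ib_j-a_jb_i}{W}=\sum_i2x_i(a_i-b_i).
\]
This equals the entropy production of the legs, and deleting loops can only lower it.

For Eq.~\eqref{eq:sum}, note that \(R_{ij}=R_{ji}\) and \(R_{ii}=0\). Balance at \(z\) reads \(\sum_jg_je^{\pm x_j}=W\), so
\begin{align*}
\textstyle\sum_jg_j\cosh(x_i-x_j)&=W\cosh x_i,\\
\textstyle\sum_jg_j\sinh(x_i-x_j)&=W\sinh x_i.
\end{align*}
The left side of Eq.~\eqref{eq:sum} is \(W^{-1}\sum_{i,j}g_ig_jR_{ij}\). By these identities, it equals the right side minus \(2(\sum_ig_i\eta_i)^2/W\).
\end{proof}

After all nonterminal vertices have been eliminated, only parallel edges \(\Gamma\) between the terminals remain. Let \(a_\Gamma\) be the flux from \(0\) to \(m\) on such an edge. Balance gives \(\sum a_\Gamma=\sum b_\Gamma=C\). With \(M_\Gamma=(a_\Gamma+b_\Gamma)/2\), Proposition~\ref{prop:elim} therefore yields
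\begin{equation}\label{eq:final}
C=\sum_\Gamma M_\Gamma,
\qquad
\sigma\ge4\sum_\Gamma M_\Gamma\,x_\Gamma\tanh x_\Gamma .
\end{equation}

It remains to relate these edges to the original fluxes \(J_n\). The key is an identity involving the functions
\begin{gather*}
\chi(x)=\frac{\sinh x}{x},\qquad L(x)=\coth x-\frac1x,\\
\kappa(x)=\coth x-\frac{x}{\sinh^2x},
\end{gather*}
each extended smoothly to \(x=0\). Both \(L\) and \(\kappa\) are odd and increasing, because \(L'=x^{-2}-\sinh^{-2}x\) and \(\kappa'=2(x\coth x-1)/\sinh^2x\).

\begin{proposition}[Two-leg identity]\label{prop:identity}
For real \(x_1,x_2,\xi_1,\xi_2\), set \(\chi_i=\chi(x_i)\), \(\eta_i=\xi_i\chi_i\), and \(r_i=-\eta_i^2\kappa(x_i)\). Then, with \(y=x_1-x_2\),
\begin{equation}\label{eq:identity}
R_{12}=\chi(y)(\xi_1-\xi_2)^2+\chi_1\chi_2\Lambda\,(x_2\xi_1-x_1\xi_2)^2,
\end{equation}
where \(\Lambda=[L(x_1)-L(x_2)]/y\ge0\), read as \(L'(x_1)\) if \(y=0\).
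\end{proposition}

\begin{proof}
By continuity, we may assume \(x_1x_2y\ne0\). The addition formula
\[
\sinh y=\sinh x_1\sinh x_2\,(\coth x_2-\coth x_1)
\]
gives
\begin{equation}\label{eq:chi}
\chi(y)=\chi_1\chi_2\,(1-x_1x_2\Lambda).
\end{equation}
Hence the coefficient of \(\xi_1\xi_2\) is \(-2\chi_1\chi_2\) on both sides of Eq.~\eqref{eq:identity}. Next, \(\cosh y-\coth x_1\sinh y=\sinh x_2/\sinh x_1\). The coefficient of \(\xi_1^2\) on the left is therefore
\begin{align*}
\chi_1^2\bigl[\cosh y-\kappa(x_1)\sinh y\bigr]
&=\frac{x_2\chi_1\chi_2+y\chi(y)}{x_1}\\
&=\chi(y)+\frac{x_2}{x_1}\bigl[\chi_1\chi_2-\chi(y)\bigr].
\end{align*}
By Eq.~\eqref{eq:chi}, this is \(\chi(y)+x_2^2\chi_1\chi_2\Lambda\), as on the right. The coefficient of \(\xi_2^2\) follows by exchanging the indices.
\end{proof}

\section{Edge costs}\label{sec:cost}

We now charge a price \(s_n^2\) for each unit of flux between levels \(n\) and \(n+1\). An edge that spans several levels is charged the lowest price of a single chain of states that reproduces its two fluxes.

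\begin{definition}[Cost]\label{def:cost}
Let \(s=(s_n)\) be a finite nonempty list of positive numbers. For real \(x\), define \(\tau\) and \(\theta_n\) by
\begin{equation}\label{eq:tau}
\theta_n=\arsinh(\tau s_n),\qquad \sum_n\theta_n=x.
\end{equation}
Set
\begin{equation}\label{eq:etar}
\eta(x)=\frac{\sinh x}{\tau},
\quad
r(x)=\sum_ns_n^2\kappa(\theta_n)-\eta(x)^2\kappa(x),
\end{equation}
with \(\eta(0)=\sum_ns_n\). An edge with parameters \((g,x)\) and list \(s\) has cost \(2g\,c_s(x)\), where
\begin{equation}\label{eq:cost}
c_s(x)=\eta(x)^2\cosh x+r(x)\sinh x .
\end{equation}
For the empty list, \(\eta=r=c_s=0\).
\end{definition}

These functions are smooth. The function \(\eta\) is positive and even, and \(r\) is odd, so the cost does not depend on the orientation of the edge. For a list with a single entry \(s_n\), we have \(\eta=s_n\) and \(r=0\), and the cost is \(s_n^2(a+b)\).

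\begin{proposition}[Properties of the cost]\label{prop:cost}
For every nonempty list, the following hold.

(a) For \(x>0\), \(c_s(x)=\Phi_s(x)\sinh x\), where
\[
\Phi_s(x)=\min\Bigl\{\sum_ns_n^2\coth y_n:\ y_n>0,\ \sum_ny_n=x\Bigr\}.
\]
The minimum is attained at \(y_n=\theta_n\).

(b) For \(x>0\), with \(T=\sum_n\tanh\theta_n\),
\begin{equation}\label{eq:derivs}
\frac{\eta'}{\eta}=\coth x-\frac1T\ge0,
\qquad
r'=-(\eta^2)'\coth x .
\end{equation}

(c) For all real \(x\) and \(y\),
\begin{equation}\label{eq:tangent}
c_s(y)\le\eta(x)^2\cosh y+r(x)\sinh y .
\end{equation}

(d) If \(\eta_i=\eta(x_i)\) and \(r_i=r(x_i)\) for \(i=1,2\), then \(R_{12}\ge0\).
\end{proposition}

\begin{proof}
(a) The objective is convex, and its Lagrange condition says that \(\sinh y_n/s_n\) is independent of \(n\). Thus \(y_n=\theta_n\). The definition of \(\kappa\) gives
\begin{align*}
s_n^2\coth\theta_n&=s_n^2\kappa(\theta_n)+\theta_n/\tau^2,\\
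\eta^2\coth x&=\eta^2\kappa(x)+x/\tau^2.
\end{align*}
Summing the first line and subtracting the second yields \(\Phi_s=\eta^2\coth x+r\).

(b) Since \(d\theta_n/d\tau=\tanh\theta_n/\tau\), we have \(dx/d\tau=T/\tau\). This gives the formula for \(\eta'/\eta\). It is nonnegative because \(\tanh\) is subadditive on positive arguments. Also,
\[
\Phi_s'=-\sum_n\frac{s_n^2\,\theta_n'}{\sinh^2\theta_n}=-\frac1{\tau^2}=-\frac{\eta^2}{\sinh^2x}.
\]
Comparison with the derivative of \(\eta^2\coth x+r\) gives \(r'\).

(c) By (b) and parity, the \(x\)-derivative of the right side of Eq.~\eqref{eq:tangent} is
\[
\frac{(\eta^2)'(x)}{\sinh x}\,\sinh(x-y),\qquad x\ne0 .
\]
The first factor is nonnegative. The right side is therefore smallest at \(x=y\), where it equals \(c_s(y)\).

(d) Write \(r(x)=\delta(x)-\eta(x)^2\kappa(x)\), where \(\delta(x)=\sum_ns_n^2\kappa(\theta_n)\) is increasing in \(x\). Then \(R_{12}\) is the expression \eqref{eq:identity} with \(\xi_i=\eta_i/\chi_i\), plus \([\delta(x_1)-\delta(x_2)]\sinh(x_1-x_2)\). Both parts are nonnegative.
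\end{proof}

\begin{proposition}[Elimination does not increase the cost]\label{prop:mono}
Let \(s=(s_0,\dots,s_{m-1})\) be positive. Eliminate the vertices of a stabilization network level by level, starting from level \(1\). The final edges satisfy
\begin{equation}\label{eq:mono}
\sum_\Gamma g_\Gamma\,c_s(x_\Gamma)\le\sum_{n=0}^{m-1}s_n^2J_n .
\end{equation}
\end{proposition}

\begin{proof}
Assign the list \((s_n,\dots,s_{n'-1})\) to an edge between levels \(n<n'\), and the empty list to an edge within a level. The total cost is initially \(2\sum_ns_n^2J_n\) and finally \(2\sum_\Gamma g_\Gamma c_s(x_\Gamma)\). It suffices to show that no step increases it.

Suppose that a vertex of level \(l\) is being eliminated. Levels \(1,\dots,l-1\) have already been removed, so its legs are of three types. Down legs lead to the terminal \(0\) and have the list \(s^-=(s_0,\dots,s_{l-1})\). Flat legs stay in level \(l\). Up legs lead to level \(l+1\) and have the single entry \(s_l\).

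For each leg, take \(r_i=r(x_i)\) and \(|\eta_i|=\eta(x_i)\) from its own list. Give \(\eta_i\) a minus sign on down legs and a plus sign on up legs. The right side of Eq.~\eqref{eq:sum} is then the total cost of the legs. We show that the new edge for the pair \(i,j\) costs at most \(2g_ig_jR_{ij}/W\), where a deleted loop has cost zero. Put \(y=x_i-x_j\).

\emph{Two legs of the same type.} The new edge has cost zero. For flat legs, \(R_{ij}=0\). Otherwise the legs have the same list and the same sign, and \(R_{ij}\ge0\) by Proposition~\ref{prop:cost}(d).

\emph{Exactly one flat leg, say \(j\).} The new edge has the list of leg \(i\), and \(R_{ij}=\eta_i^2\cosh y+r_i\sinh y\). The claim is Eq.~\eqref{eq:tangent}.

\emph{A down leg \(i\) and an up leg \(j\).} The new list is \(s^+=(s^-,s_l)\). With \(\eta=|\eta_i|\), we need
\begin{equation}\label{eq:downup}
c_{s^+}(y)\le(\eta^2+s_l^2)\cosh y+2\eta s_l+r_i\sinh y .
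\end{equation}
Both sides are continuous and are invariant under \((x_i,x_j)\mapsto(-x_i,-x_j)\), so we may assume \(y>0\). Choose \(y_1,y_2>0\) with \(y_1+y_2=y\) and \(\sinh y_1/\eta=\sinh y_2/s_l\). Parts (a) and (c) of Proposition~\ref{prop:cost} give
\begin{align*}
\Phi_{s^+}(y)&\le\Phi_{s^-}(y_1)+s_l^2\coth y_2\\
&\le\eta^2\coth y_1+s_l^2\coth y_2+r_i .
\end{align*}
For this choice of \(y_1\) and \(y_2\), the addition formulas give
\begin{align*}
&(\eta^2\coth y_1+s_l^2\coth y_2)\sinh y\\
&=(\eta\cosh y_1+s_l\cosh y_2)(\eta\cosh y_2+s_l\cosh y_1)\\
&=(\eta^2+s_l^2)\cosh y+2\eta s_l .
\end{align*}
This proves Eq.~\eqref{eq:downup}. Summing over pairs and applying Eq.~\eqref{eq:sum} completes the proof.
\end{proof}

The last ingredient compares the cost of an edge with its entropy production.

\begin{proposition}[Monotone exchange rate]\label{prop:K}
Let the list have at least two entries, and set
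\[
u(x)=x+\sinh x\cosh x,\qquad K(x)=-\frac{r(x)}{u(x)} .
\]
Then \(K\) is positive and nonincreasing on \((0,\infty)\), and
\begin{equation}\label{eq:K0}
K(0^+)=\frac{(\sum_ns_n)^3-\sum_ns_n^3}{3\sum_ns_n}.
\end{equation}
\end{proposition}

\begin{proof}
Put \(U=\sum_nu(\theta_n)\). Equations~\eqref{eq:etar} and \eqref{eq:derivs} give
\[
-\tau^2r=u(x)-U,
\qquad
-\tau^2r'=u'(x)\Bigl(1-\frac{\tanh x}{T}\Bigr),
\]
where \(u'=2\cosh^2x\). Strict superadditivity of \(u\) gives \(K>0\). The expansion \(\kappa(x)=2x/3+O(x^3)\) gives Eq.~\eqref{eq:K0}. Furthermore,
\[
\tau^2u^2K'=u'\Bigl[U-\frac{u(x)\tanh x}{T}\Bigr].
\]
It remains to prove \(TU\le u(x)\tanh x\) for any positive numbers \(\theta_n\) with sum \(x\).

Relabel so that \(\theta_1\) is the largest, and merge \(\theta_1\) and \(\theta_2\) into \(\theta_{12}=\theta_1+\theta_2\). By the addition formulas, \(T\) decreases by \(\epsilon\) and \(U\) increases by \(A\epsilon\), where
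\begin{align*}
\epsilon&=\tanh\theta_1\tanh\theta_2\tanh\theta_{12},\\
A&=2\cosh\theta_1\cosh\theta_2\cosh\theta_{12}.
\end{align*}
The product \(TU\) therefore changes by \(\epsilon\,[A(T-\epsilon)-U]\). Since \(u(\theta)\le2\sinh\theta\cosh\theta\),
\[
u(\theta_1)+u(\theta_2)\le2\cosh\theta_1\cosh\theta_2\sinh\theta_{12}=A\tanh\theta_{12}.
\]
Every other entry satisfies
\[
u(\theta_n)\le2\cosh^2\theta_1\tanh\theta_n\le A\tanh\theta_n .
\]
Adding these bounds gives \(U\le A(T-\epsilon)\), so merging does not decrease \(TU\). After repeated merging one entry is left, and the product is \(u(x)\tanh x\).
\end{proof}

\section{Hitting probabilities}\label{sec:hitting}

Fix positive rates, and let \(v_*=\min_{0\le n<m}1/w_n\). For \(0<v<v_*\), define
\begin{equation}\label{eq:Theta}
\Theta(v)=\sum_{n=0}^{m-1}\artanh(vw_n).
\end{equation}
The function \(4v\Theta(v)\) increases continuously from \(0\) to \(\infty\). We may therefore define \(\Pmax\) on \((0,\infty)\) by
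\begin{equation}\label{eq:Pmax}
\Pmax\bigl(4v\Theta(v)\bigr)=v\coth\Theta(v).
\end{equation}
Setting \(\Pmax(0)=p_1\) extends it continuously to \(0\).

\begin{theorem}[Exact range of the stabilization probability]\label{thm:main}
Let \(m\ge2\).

(i) Every stabilization network that obeys Assumption~\ref{ass:rev} satisfies
\begin{equation}\label{eq:main}
P\le\Pmax(\sigma/J_0).
\end{equation}

(ii) Conversely, prescribe any positive apparent rates and any \(\Ent\ge0\). Every \(P\in(0,\Pmax(\Ent)]\) is realized by a network with these rates, at most \(2m\) states, and \(\sigma/J_0\le\Ent\).

(iii) The function \(\Pmax\) is concave and strictly increasing, and it tends to \(v_*\) as \(\Ent\to\infty\).
\end{theorem}

\begin{proof}
(i) Fix a positive list \(s=(s_0,\dots,s_{m-1})\) and a number \(\Theta>0\). Let
\[
\psi(x)=\frac{c_s(x)}{\cosh x}=\eta(x)^2+r(x)\tanh x .
\]
Equation~\eqref{eq:derivs} gives \(\psi'=r/\cosh^2x\), while \((x\tanh x)'=u/\cosh^2x\). For \(x>0\), the even function \(\psi(x)+K(\Theta)\,x\tanh x\) thus has derivative
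\[
\bigl[K(\Theta)-K(x)\bigr]\frac{u(x)}{\cosh^2x}.
\]
By Proposition~\ref{prop:K}, its global minimum is attained at \(x=\Theta\). Evaluate this function at \(x_\Gamma\), multiply by \(M_\Gamma=g_\Gamma\cosh x_\Gamma\), and sum over the final edges. Equations~\eqref{eq:final} and \eqref{eq:mono} give
\begin{equation}\label{eq:master}
C\bigl[\psi(\Theta)+K(\Theta)\Theta\tanh\Theta\bigr]
\le\sum_ns_n^2J_n+\frac{K(\Theta)}{4}\sigma .
\end{equation}

Now take any \(v\in(0,v_*)\), and choose
\[
\theta_n=\artanh(vw_n),\quad s_n=\sinh\theta_n,\quad\Theta=\Theta(v).
\]
Then Eq.~\eqref{eq:tau} holds at \(x=\Theta\) with \(\tau=1\). Also, \(J_n=J_0/w_n=J_0v\coth\theta_n\). Writing \(\Phi=\Phi_s(\Theta)\) and \(K=K(\Theta)\), Proposition~\ref{prop:cost}(a) yields
\[
\sum_ns_n^2J_n=J_0v\Phi,\qquad\psi(\Theta)=\Phi\tanh\Theta .
\]
Equation~\eqref{eq:master} becomes
\begin{equation}\label{eq:support}
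P\le v\coth\Theta+\frac{K\coth\Theta}{4(\Phi+K\Theta)}\Bigl(\frac{\sigma}{J_0}-4v\Theta\Bigr).
\end{equation}
If \(\sigma>0\), choose \(v\) so that the last bracket vanishes. If \(\sigma=0\), the last term is negative, and letting \(v\to0\) gives \(P\le p_1\).

(ii) The rates determine the masses \(\pi(\Omega_n)\) and the fluxes \(J_n\) through Eq.~\eqref{eq:rates} and normalization. It is enough to specify balanced fluxes with these totals. We then divide each level mass equally among its states and set \(k=F/\pi\).

Use one state at each of the levels \(0\) and \(m\), and two states \((n,\pm)\) at each interior level. Join the states of equal sign into two lanes from \(0\) to \(m\). Put \(I=vJ_0\), which is smaller than every \(J_n\). In lane \(\pm\), set
\begin{equation}\label{eq:lanes}
F_{n\to n+1}=\frac{J_n\pm I}{2},
\qquad
F_{n+1\to n}=\frac{J_n\mp I}{2}.
\end{equation}
The lanes carry the constant currents \(\pm I\), so the fluxes are balanced and have the required totals. Each edge has \(x=\pm\artanh(vw_n)\), which gives \(\sigma=4I\Theta(v)\).

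Eliminating a vertex within a lane preserves its current and adds the values of \(x\). The two lanes therefore reduce to edges with \(a-b=\pm I\) and \(x=\pm\Theta(v)\). Hence \(C=I\coth\Theta(v)\), and equality holds in Eq.~\eqref{eq:main}. By continuity, varying \(v\) realizes every value in \((p_1,\Pmax(\Ent)]\) within the budget \(\Ent\).

The birth--death chain realizes \(P=p_1\) with \(\sigma=0\). For smaller values, split its state \(1\) into two states, one attached to level \(0\) and the other to level \(2\). Join them by an edge with flux \(G\) in each direction. Then \(\sigma=0\), and the series law gives \(1/P=1/p_1+J_0/G\). This covers \((0,p_1)\).

(iii) Apply Eq.~\eqref{eq:support} to the optimal networks in (ii). It shows that the graph of \(\Pmax\) has a supporting line of positive slope at every \(\Ent>0\). Concavity and strict monotonicity follow. The limit follows from \(\Theta(v)\to\infty\) as \(v\to v_*\).
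\end{proof}

Equality in Eq.~\eqref{eq:main} can be written as
\begin{equation}\label{eq:addition}
\artanh\frac{v}{P}=\sum_{n=0}^{m-1}\artanh(vw_n).
\end{equation}
At equilibrium, the resistances \(w_n\) add linearly and give Eq.~\eqref{eq:p1}. Under optimal driving, the numbers \(vw_n\) combine by the rule for relativistic velocities. Physically, the optimal cluster has one internal state that favors growth and another that favors decay. It keeps the same internal state throughout an attempt, and the two biases cancel in the measured rates. Table~\ref{tab:cost} restates Theorem~\ref{thm:main} as a minimum cost.

\begin{table}[t]
\caption{Least entropy per attempt needed to achieve the success probability \(P\) at given apparent rates. In the second row, \(v\) is the unique root of Eq.~\eqref{eq:addition} in \((0,v_*)\).}
\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{cc}
Success probability & Minimum of \(\sigma/J_0\)\\
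\hline
\(0<P\le p_1\) & \(0\)\\
\(p_1<P<v_*\) & \(4v\artanh(v/P)\)\\
\(P\ge v_*\) & not attainable at finite \(\sigma\)\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{corollary}[Cost of an excess stabilization]\label{cor:twelve}
Under the hypotheses of Theorem~\ref{thm:main}(i),
\begin{equation}\label{eq:twelve}
\sigma\ge\frac{12\,J_0(P-p_1)}{1-\sum_{n=0}^{m-1}(p_1w_n)^3}.
\end{equation}
The coefficient is optimal for every set of rates. In particular, \(\sigma\ge12J_0(P-p_1)\), and \(12\) is the largest constant valid for all networks.
\end{corollary}

\begin{proof}
In Eq.~\eqref{eq:master}, take \(s_n=p_1w_n\) and let \(\Theta\to0\). Then \(\sum_ns_n=1\), \(\psi(0)=1\), and \(\sum_ns_n^2J_n=J_0p_1\). Equation~\eqref{eq:K0} gives Eq.~\eqref{eq:twelve}. For the two-lane network,
\begin{align*}
\sigma/J_0&=4v^2/p_1+O(v^4),\\
P-p_1&=\frac{v^2}{3p_1}\Bigl[1-\sum_n(p_1w_n)^3\Bigr]+O(v^4).
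\end{align*}
The ratio of the two sides of Eq.~\eqref{eq:twelve} therefore tends to \(1\) as \(v\to0\). For \(w_n\equiv1\), the coefficient is \(12m^2/(m^2-1)\), which tends to \(12\) as \(m\to\infty\).
\end{proof}

The quantity \(J_0(P-p_1)\) is the number of stabilizations per unit time that the birth--death model fails to predict. Each of them is accompanied, on average, by at least \(12\,k_{\mathrm B}T\) of dissipated free energy in an isothermal system.

\begin{remark}[Constant rates]
For \(\mu_n/\lambda_n=\rho\), one has \(w_n=\rho^n\). The geometric-series result \(p_1=(1-\rho)/(1-\rho^m)\) of Ref.~\cite{Wu2026} is replaced by
\[
\Pmax=v\coth\Biggl[\sum_{n=0}^{m-1}\artanh(v\rho^n)\Biggr].
\]
At \(\rho=1\), this is \(v\coth(m\artanh v)\), with \(\Ent=4mv\artanh v\). Driving can then raise \(P\) from \(1/m\) to nearly \(1\) without changing any apparent rate.
\end{remark}

\section{Multi-bond events and the mean cycle time}\label{sec:multi}

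Several bonds may form or break in one event, and then the level structure is lost. A sharp bound still holds. Consider any finite irreducible chain that obeys Assumption~\ref{ass:rev}, with two disjoint nonempty sets \(\Omega_0\) and \(\Omega_m\). Define \(C\) by Eq.~\eqref{eq:CP}. Since \(C\) is the long-run frequency of passages from \(\Omega_0\) to \(\Omega_m\), its inverse is the mean duration of one attachment--detachment cycle. For two single states, \(1/C\) is the commute time.

The capacity of the symmetrized chain is
\begin{equation}\label{eq:Cs}
C_{\mathrm s}=\min_f\frac12\sum_{z,z'}F(z,z')\bigl[f(z)-f(z')\bigr]^2,
\end{equation}
where \(f=0\) on \(\Omega_0\) and \(f=1\) on \(\Omega_m\). It is known that \(C\ge C_{\mathrm s}\) \cite{Doyle2011,Gaudilliere2014}. The next theorem gives the optimal reverse inequality in terms of \(\sigma\).

\begin{theorem}[Sharp capacity bound]\label{thm:capacity}
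Let \(H(t)=\sqrt t\coth\sqrt t\), with \(H(0)=1\). Then
\begin{equation}\label{eq:capacity}
C\le C_{\mathrm s}\,H\Bigl(\frac{\sigma}{4C_{\mathrm s}}\Bigr)\le C_{\mathrm s}+\frac{\sigma}{12}.
\end{equation}
The first inequality is sharp for every value of \(\sigma/C_{\mathrm s}\).
\end{theorem}

\begin{proof}
Let \(f\) be the minimizer in Eq.~\eqref{eq:Cs}, and form the flux network as before. Give each edge the cost \(2g\chi(x)(\Delta f)^2\), where \(\Delta f\) is the increment of \(f\) across it. Since \(\chi(x)\le\cosh x\), the initial total cost is at most \(2C_{\mathrm s}\).

When a vertex \(z\) is eliminated, set \(\xi_i=f(z_i)-f(z)\), and define \(\eta_i\) and \(r_i\) as in Proposition~\ref{prop:identity}. Then
\[
\eta_i^2\cosh x_i+r_i\sinh x_i=\chi(x_i)\xi_i^2,
\]
so the right side of Eq.~\eqref{eq:sum} is the cost of the legs. Equation~\eqref{eq:identity} gives \(R_{ij}\ge\chi(x_i-x_j)(\xi_i-\xi_j)^2\), so the left side is at least the cost of the new edges. The total cost therefore never increases.

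On the final edges, \(|\Delta f|=1\). With \(G_\Gamma=g_\Gamma\chi(x_\Gamma)\), it follows that \(G:=\sum_\Gamma G_\Gamma\le C_{\mathrm s}\). Equation~\eqref{eq:final} now reads
\[
C=\sum_\Gamma G_\Gamma H(x_\Gamma^2),
\qquad
\sigma\ge4\sum_\Gamma G_\Gamma x_\Gamma^2 .
\]
The partial-fraction expansion
\[
H(t)=1+\sum_{l\ge1}\frac{2t}{t+\pi^2l^2}
\]
shows that \(H\) is increasing and concave, with \(H(t)\le1+t/3\). Jensen's inequality gives \(C\le G\,H(\sigma/4G)\). The right side is nondecreasing in \(G\), because concavity implies \(H(t)-tH'(t)\ge H(0)>0\). This proves Eq.~\eqref{eq:capacity}.

For sharpness, fix \(t>0\) and \(c>0\), and use the lanes \eqref{eq:lanes} with \(J_n=mc\) and \(I=c\sqrt t\). Then \(C_{\mathrm s}=c\) and \(\Theta=m\artanh(\sqrt t/m)\). As \(m\to\infty\), we obtain \(\sigma\to4ct\) and \(C\to cH(t)\). At \(\sigma=0\), equality holds for every chain.
\end{proof}

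The conductance \(g\chi(x)=(a-b)/\ln(a/b)\) is the logarithmic mean of the two fluxes, familiar from the gradient-flow formulation of Markov chains \cite{Maas2011}. The proof shows that the Dirichlet form built from these conductances cannot increase under elimination, even without detailed balance.

Since the bound is nondecreasing in \(C_{\mathrm s}\), any trial function in Eq.~\eqref{eq:Cs} may be used. A function of the bond number alone gives a bound in terms of the observed single-bond and multi-bond fluxes. At strong driving, the bound approaches \(\tfrac12\sqrt{\sigma C_{\mathrm s}}\). The dissipation rate must therefore grow at least quadratically with a large reduction factor of the cycle time.

\section{Spatial--bond interface}\label{sec:spatial}

Theorem~\ref{thm:main} does not depend on the number of states, so its upper bound passes to a continuous gap \(d\in[d_-,d_+]\). Consider the coupled generator of Ref.~\cite{Wu2026}, extended to all \(0\le n\le m\):
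\begin{equation}\label{eq:generator}
\begin{aligned}
(\mathcal Gf)_n={}&D_nf_n''+(D_n'-\beta D_nU_n')f_n'\\
&+\lambda_n(d)(f_{n+1}-f_n)+\mu_n(d)(f_{n-1}-f_n).
\end{aligned}
\end{equation}
Here \(D_n\) is the diffusivity, \(U_n\) is the potential, and \(\lambda_m=\mu_0=0\).

\begin{assumption}\label{ass:smooth}
Both ends of the gap interval are reflecting. All coefficients are smooth on \([d_-,d_+]\). The \(D_n\), and all rates other than \(\lambda_m\) and \(\mu_0\), are strictly positive there.
\end{assumption}

Under this assumption, the stationary densities \(\pi_n(d)\) are smooth and positive. The spatial currents \(j_n=-D_n(\pi_n'+\beta U_n'\pi_n)\) vanish at both ends. With \(a_n=\pi_n\lambda_n\) and \(b_n=\pi_{n+1}\mu_{n+1}\), the level fluxes are \(J_n=\int a_n\,dd\), and
\[
\sigma=\sum_{n=0}^{m}\int\frac{j_n^2}{D_n\pi_n}\,dd
+\sum_{n=0}^{m-1}\int(a_n-b_n)\ln\frac{a_n}{b_n}\,dd .
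\]
The success probabilities \(q_n(d)\) form the smooth solution of \((\mathcal Gq)_n=0\) for \(1\le n\le m-1\), with \(q_0=0\), \(q_m=1\), and \(q_n'(d_\pm)=0\).

\begin{theorem}[Continuous gap]\label{thm:gap}
Under Assumption~\ref{ass:smooth}, the success probability \(P=J_0^{-1}\int a_0q_1\,dd\) satisfies Eq.~\eqref{eq:main}, with \(w_n=J_0/J_n\).
\end{theorem}

\begin{proof}
Divide the interval into cells of width \(\varepsilon\). Give each cell at level \(n\) the mass \(\int\pi_n\,dd\) over that cell. Let the bond fluxes be the cell integrals of \(a_n\) and \(b_n\). Across each interior cell boundary, let the rightward and leftward fluxes be \(D_n\pi_n/\varepsilon\pm j_n/2\), evaluated at that boundary. These are positive for small \(\varepsilon\).

Integrating the stationary equation over a cell shows that the fluxes are balanced. They define a finite stabilization network with exactly the same \(J_n\). A cell boundary produces entropy at the rate \(\varepsilon j_n^2/(D_n\pi_n)+O(\varepsilon^3)\). Convergence of Riemann sums therefore gives \(\sigma_\varepsilon\to\sigma\).

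Let \(\hat q\) be \(q\) sampled at the cell centers. The right and left boundaries of a cell contribute
\[
\pm D_n\pi_nq_n'+\tfrac12\varepsilon j_nq_n'+O(\varepsilon^2)
\]
to \(\mathcal F\hat q\). This remains true at \(d_\pm\), where the contribution is absent and \(q_n'=0\). The spatial part of \(\pi_n(\mathcal Gq)_n\) is \((D_n\pi_nq_n')'+j_nq_n'\). Adding the bond terms therefore gives, for \(1\le n\le m-1\),
\[
\mathcal F\hat q=\int_{\mathrm{cell}}\pi_n(\mathcal Gq)_n\,dd+O(\varepsilon^2)=O(\varepsilon^2).
\]
Cell masses are bounded below by a constant times \(\varepsilon\). The discrete generator applied to \(\hat q\) is thus uniformly \(O(\varepsilon)\).

The discrete bond rates are weighted averages of the continuous ones. Hence, uniformly in \(\varepsilon\) and the starting cell, the next bond event has bounded mean waiting time and is a dissociation with probability bounded away from zero. Since \(m\) successive dissociations force absorption, the mean time to reach level \(0\) or \(m\) is uniformly bounded. Dynkin's formula now gives \(\|h_\varepsilon-\hat q\|_\infty=O(\varepsilon)\), and so \(P_\varepsilon\to P\). The result follows from Theorem~\ref{thm:main} and continuity of \(\Pmax\).
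\end{proof}

Ref.~\cite{Wu2026} writes the stable capture probability as \(P_{\mathrm{enter}}\,u(d_0)\) times the mean post-capture success probability. Here \(P_{\mathrm{enter}}\) is the probability of entering the near-wall layer and \(u(d_0)\) is the first-bond probability. When the gap at first-bond formation has the steady-state density \(a_0/J_0\), the last factor is \(P\). Therefore
\begin{equation}\label{eq:stable}
P_{\mathrm{stable}}\le P_{\mathrm{enter}}\,u(d_0)\,\Pmax(\sigma/J_0).
\end{equation}
This holds at any gap mobility, and success may depend on the entry configuration. If the entry density is at most a constant multiple of \(a_0/J_0\), the bound holds with that constant as an extra factor.

\section{Discussion}\label{sec:discussion}

Hidden states affect stabilization asymmetrically. A slow passive rearrangement can make \(P\) arbitrarily small without changing the apparent rates. Raising \(P\) above \(p_1\) requires dissipation, and Theorem~\ref{thm:main} gives the exact amount. Unlimited dissipation cannot overcome the narrowest step, since \(P<\min_nJ_n/J_0\). The largest possible enhancement \(P/p_1\) is therefore set by \(\sum_nw_n/\max_nw_n\), the effective width of the barrier in bond number. Broad barriers can benefit strongly from hidden driving, whereas a barrier dominated by one step cannot.

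The theorem also serves as an inference rule. A long record gives \(J_n\) by counting transitions and \(C\) by counting successful attempts. Table~\ref{tab:cost} converts these counts into a lower bound on \(\sigma\). By part (ii), no larger bound follows from these counts and the level occupancies. The bound can be exact even when the record has no arrow of time. Indeed, reversing time in the network \eqref{eq:lanes} only exchanges the two lanes, so the law of the bond-number process is unchanged. This extends the phenomenon identified in Ref.~\cite{Skinner2021} to every threshold and every rate profile.

The scope of the results is limited in four ways. First, the rates must be those of the full steady state, including returns from the stabilized level. Any effect of driving on these rates is already contained in \(p_1\). Second, hidden variables are taken to be even under time reversal, as in overdamped dynamics. Third, Theorem~\ref{thm:gap} does not cover binding confined to a boundary point, and optimality is proved for finite networks, not for the class \eqref{eq:generator}. Fourth, the results concern the success probability and the cycle time. They do not bound the conditional stabilization time studied in Ref.~\cite{Wu2026}. Including that time as a further constraint is a natural next problem.

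\section{Conclusion}

The birth--death hitting probability is the zero-dissipation endpoint of an exact trade-off between stabilization and entropy production. For any apparent rates and any threshold, the attainable success probabilities fill the interval \((0,\Pmax(\Ent)]\), and two oppositely biased lanes reach its upper end. Each excess stabilization costs at least \(12\,k_{\mathrm B}\) of entropy. The upper bound persists for a diffusing gap, and a sharp companion inequality bounds the capacity of any finite Markov chain. Bond counts alone thus limit what hidden dynamics can achieve and can certify that an adhesion process is driven.

\end{document}
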